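\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem \ref{thm:red}}
\newtheorem*{theoremB}{Theorem \ref{thm:anti}}
\newtheorem*{corollaryC}{Corollary \ref{cor:spheres}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\trace}{trace}
\newcommand{\vH}{\vec H}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal reduction of codimension for pmc surfaces]
{The optimal reduction of codimension for surfaces with parallel mean curvature in Sasakian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a surface with non-zero parallel mean curvature vector in a Sasakian space form $N^{2n+1}(c)$, $c\neq1$, either comes from a totally real minimal surface in a complex space form or lies in $N^9(c)$. The previous bound, due to Fetcu and Rosenberg, was $11$, and $9$ is optimal for every $c\neq 1$. We also classify the anti-invariant surfaces of this kind, with no global hypothesis.
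\end{abstract}

\subjclass[2020]{53A10, 53C42, 53C25}
\keywords{parallel mean curvature, Sasakian space forms, reduction of codimension}

\maketitle

\section{Introduction}

A surface whose mean curvature vector $\vH$ is parallel in the normal bundle is called a pmc surface. B.-Y.~Chen \cite{C} and S.-T.~Yau \cite{Y} proved that a non-minimal pmc surface in a real space form is either minimal in a totally umbilical hypersurface, or has constant mean curvature in a totally umbilical submanifold of dimension $3$.

Reduction of codimension theorems were later found by H.~Alencar, M.~do~Carmo and R.~Tribuzy in $M^n\times\mathbb R$ \cite{AdCT}, by D.~Fetcu in complex space forms \cite{F}, and by M.~J.~Ferreira and R.~Tribuzy in symmetric spaces \cite{FT}. For a Sasakian space form $N^{2n+1}(c)$ with $c\neq1$, D.~Fetcu and H.~Rosenberg \cite{FR} showed that a non-minimal pmc surface is either pseudo-umbilical and integral, or lies in $N^{11}(c)$. To our knowledge, this bound has not been lowered since.

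Our main result gives the optimal dimension. We write $\bar N^n(\rho)$ for the complex space form of complex dimension $n$ and holomorphic sectional curvature $\rho$.

\begin{theoremA}
Let $\Sigma^2$ be a non-minimal pmc surface in $N^{2n+1}(c)$, $c\neq1$. Then either
\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical and integral, $n\geq3$, and its universal cover comes from a totally real minimal surface in $\bar N^{n-1}(c+3+4|\vH|^2)$; or
\item $\Sigma^2$ is not pseudo-umbilical and lies in $N^{2r+1}(c)$ with $r\leq4$.
\end{enumerate}
For every $c\neq1$ and every value of $|\vH|>0$, no reduction of $n$ is possible in $(1)$, and $r\le 4$ cannot be replaced by $r\le 3$ in $(2)$. If $c+3+4|\vH|^2>0$, there are complete surfaces of type $(2)$ which lie in no proper totally geodesic submanifold of $N^9(c)$.
\end{theoremA}

The integrality in (1) is due to \cite{FR}, and we give a shorter proof of it. In (2) we use the same subbundle as \cite{FR}, whose analogues appear in \cite{F,FT}. The gain comes from the Ricci equation, which makes one of its generators redundant.

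The paper \cite{FR} also introduces two holomorphic differentials on anti-invariant pmc surfaces, and studies complete surfaces of non-negative curvature on which they vanish. We use these differentials to treat all anti-invariant pmc surfaces, without any of the three assumptions.

\begin{theoremB}
Let $\Sigma^2$ be an anti-invariant non-minimal pmc surface in $N^{2n+1}(c)$, $c\neq1$. Then exactly one of the following holds:
\begin{enumerate}
\item $\Sigma^2$ is integral and pseudo-umbilical;
\item $\Sigma^2$ is not pseudo-umbilical, and has constant mean curvature in a $3$-dimensional totally umbilical submanifold of a totally geodesic integral space form $M^r((c+3)/4)$, $r\in\{3,4\}$;
\item $\Sigma^2$ is not integral, is flat, and is an open part of an orbit of an abelian group of automorphisms. It is determined, up to an automorphism, by the two eigenvalues of $A_{\vH}$ and the values of $\eta$ on the unit eigenvectors, which are all constant.
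\end{enumerate}
\end{theoremB}

\begin{corollaryC}
The anti-invariant pmc $2$-spheres in $N^{2n+1}(c)$, $c\neq1$, with a given $|\vH|>0$, correspond bijectively, up to congruence, to the totally real minimal $2$-spheres in $\bar N^{n-1}(c+3+4|\vH|^2)$. They exist if and only if $n\geq3$ and $c+3+4|\vH|^2>0$.
\end{corollaryC}

We do not classify the pmc surfaces that are not anti-invariant. The only non-minimal examples we know are the constant mean curvature surfaces of $N^3(c)$.

Section \ref{s2} collects the facts we need about the ambient spaces. In Section \ref{s3} we derive the structure equations, construct the extremal examples and prove Theorem \ref{thm:red}. Section \ref{s4} is devoted to Theorem \ref{thm:anti}.

\section{Preliminaries}\label{s2}

Let $(N^{2n+1}(c),\varphi,\xi,\eta,\langle,\rangle)$ be the complete simply connected Sasakian space form of $\varphi$-sectional curvature $c$ (see \cite{B,T}). Throughout the paper
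$$
k=\frac{c-1}{4}\neq0,\qquad \kappa=\frac{c+3}{4}=k+1.
$$
We have $\varphi^2U=-U+\eta(U)\xi$, $\langle\varphi U,\varphi V\rangle=\langle U,V\rangle-\eta(U)\eta(V)$, and
\begin{equation}\label{sasaki}
\nabla^N_U\xi=-\varphi U,\qquad(\nabla^N_U\varphi)V=\langle U,V\rangle\xi-\eta(V)U.
\end{equation}
The curvature tensor is
\begin{align}\label{curv}
R^N(U,V)W={}&\kappa\{\langle W,V\rangle U-\langle W,U\rangle V\}+k\{\eta(W)\eta(U)V-\eta(W)\eta(V)U\\
&+\langle W,U\rangle\eta(V)\xi-\langle W,V\rangle\eta(U)\xi+\langle W,\varphi V\rangle\varphi U\nonumber\\
&-\langle W,\varphi U\rangle\varphi V+2\langle U,\varphi V\rangle\varphi W\}.\nonumber
\end{align}
A submanifold is \emph{integral} if $\eta$ vanishes on it, and \emph{anti-invariant} if $\varphi$ maps its tangent vectors to normal vectors. An \emph{automorphism} is an isometry preserving $\xi$ and $\varphi$. Every linear isometry between tangent spaces that preserves $\xi$ and $\varphi$ is the differential of a unique automorphism.

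The orbit space of $\xi$ is $\bar N^n(4\kappa)$. The projection is a Riemannian submersion, which identifies $(\ker\eta,\varphi)$ with the pull-back of $(T\bar N,J)$. If $\bar\nabla$ is the pulled-back connection and $V$ is a section of $\ker\eta$, O'Neill's formulas give
\begin{equation}\label{oneill}
\nabla^N_XV=\bar\nabla_XV-\eta(X)\varphi V+\langle\varphi X,V\rangle\xi.
\end{equation}

Lifting the complex and the totally real totally geodesic submanifolds of $\bar N^n(4\kappa)$, one obtains two families of closed totally geodesic submanifolds of $N^{2n+1}(c)$.
\begin{itemize}
\item[(a)] A $\varphi$-invariant subspace of dimension $2r+1$ containing $\xi$ is tangent to a copy of $N^{2r+1}(c)$.
\item[(b)] An $r$-dimensional subspace $L$ with $L\perp\xi$ and $L\perp\varphi L$ is tangent to an integral real space form $M^r(\kappa)$.
\end{itemize}
To \emph{lie in} $N^{2r+1}(c)$ or $M^r(\kappa)$ will mean to be contained in one of these.

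We shall use the following case of the existence theorem of Eschenburg and Tribuzy \cite{ET}. Put
$$
\mathcal R(U,V)W=\langle V,W\rangle U-\langle U,W\rangle V+\langle JV,W\rangle JU-\langle JU,W\rangle JV.
$$

\begin{theorem}[\cite{ET}]\label{bonnet}
Let $\Sigma^2$ be simply connected and $\kappa\in\mathbb R$. Let $\mathcal E\to\Sigma^2$ be a Hermitian bundle of rank $n$, with a unitary connection $\bar\nabla$ of curvature $\bar R$, and let $F:T\Sigma^2\to\mathcal E$ be a bundle map with $\langle FX,JFY\rangle=0$. Then $(\mathcal E,\bar\nabla,F)$ is isomorphic to $(\bar f^*T\bar N,\bar f^*\nabla^{\bar N},d\bar f)$ for some $\bar f:\Sigma^2\to\bar N^n(4\kappa)$ if and only if
\begin{equation}\label{cartan}
\bar\nabla_X(FY)-\bar\nabla_Y(FX)=F[X,Y],\qquad\bar R(X,Y)=\kappa\,\mathcal R(FX,FY).
\end{equation}
The map $\bar f$ is unique up to a holomorphic isometry.
\end{theorem}

Such a map $\bar f$ pulls the K\"ahler form back to zero. Hence, for every closed $1$-form $\theta$ on $\Sigma^2$, it has a lift $f:\Sigma^2\to N^{2n+1}(c)$ with $f^*\eta=\theta$, unique up to the flow of $\xi$.

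\section{The optimal reduction of codimension}\label{s3}

Let $f:\Sigma^2\to N^{2n+1}(c)$ be a connected immersed surface, with second fundamental form $\sigma$, shape operator $A$ and mean curvature vector $\vH=\frac12\trace\sigma$. We assume that $\nabla^\perp\vH=0$ and that the constant $h=|\vH|^2$ is positive. The surface is \emph{pseudo-umbilical} if $A_{\vH}=h\,\mathrm I$ everywhere.

We extend all tensors complex linearly. For a local orthonormal frame $\{E_1,E_2\}$, let $e=(E_1-iE_2)/\sqrt2$ and
\begin{gather*}
S=\sigma(e,e),\qquad q=\langle S,\vH\rangle,\qquad t=\eta(e),\qquad m=\langle\varphi e,\vH\rangle,\\
\nu=\eta(\vH),\qquad C=\langle\varphi E_1,E_2\rangle,\qquad Z=\bar me-m\bar e-2iC\vH.
\end{gather*}
Thus $\langle\varphi e,\bar e\rangle=iC$. The surface is pseudo-umbilical when $q\equiv0$, integral when $t\equiv0$, and anti-invariant when $C\equiv0$.

We denote by $D$ and $\bar D$ the covariant derivatives of these tensors in the directions $e$ and $\bar e$. At any point, they are computed by applying $\nabla^N_e$ and $\nabla^N_{\bar e}$ in a frame whose intrinsic covariant derivative vanishes at that point. In particular,
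\begin{equation}\label{frame}
De=S,\qquad\bar De=D\bar e=\vH,\qquad D\vH=-he-q\bar e,\qquad D\xi=-\varphi e.
\end{equation}

\begin{lemma}
The following equations hold on $\Sigma^2$:
\begin{gather}
\bar Dt=\nu+iC,\qquad\bar Dm=\nu-ihC,\qquad D\nu=-ht-m-q\bar t,\label{first}\\
Dt=\eta(S),\qquad Dm=\langle\varphi S,\vH\rangle-iqC,\qquad iDC=\langle\varphi S,\bar e\rangle-t+m,\label{second}\\
(\bar DS)^\perp=k(t\xi+3iC\varphi e)^\perp,\qquad\bar Dq=k(t\nu+3iCm),\label{codazzi}\\
q\bar S-\bar qS=k\{\varphi Z-3iC(\bar me+m\bar e)\}.\label{ricci}
\end{gather}
\end{lemma}

\begin{proof}
To get \eqref{first} and \eqref{second}, differentiate the definitions using \eqref{sasaki} and \eqref{frame}. Since $\vH$ is parallel, the Codazzi equation reads $(\bar DS)^\perp=(R^N(\bar e,e)e)^\perp$. With \eqref{curv}, this gives \eqref{codazzi}. Finally, by \eqref{frame} the normal part of $R^N(e,\bar e)\vH=D\bar D\vH-\bar DD\vH$ is $q\bar S-\bar qS$, and by \eqref{curv} it is $k(\varphi Z)^\perp$. The tangent part of $\varphi Z$ is $3iC(\bar me+m\bar e)$.
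\end{proof}

Let $z$ be a conformal parameter, and take analytic coordinates on $N^{2n+1}(c)$. By \eqref{frame} and \eqref{codazzi}, the function $u=(f,f_z,\vH,\langle\sigma(\partial_z,\partial_z),\vH\rangle)$ solves an elliptic system $u_{\bar z}=\Phi(u,\bar u)$ with $\Phi$ real analytic. Hence $f$ is real analytic \cite{M}. We shall therefore pass freely to open subsets, since identities extend from them to all of $\Sigma^2$.

The next lemma is the classical reduction argument of Erbacher \cite{E} (see also \cite{ET}).

\begin{lemma}\label{reduction}
Let $\mathcal L\supset T\Sigma^2$ be a $\nabla^N$-parallel subbundle of $f^*TN$ over a non-empty open set. If a fibre $\mathcal L_p$ is as in {\rm(a)} or {\rm(b)} of Section \ref{s2}, then $\Sigma^2$ lies in the corresponding totally geodesic submanifold $M$.
\end{lemma}

\begin{proof}
A short curve in $\Sigma^2$ starting at $p$ has its development in $\mathcal L_p=T_{f(p)}M$. A curve is determined by its development, and the defining differential equation can be solved inside $M$. So a neighbourhood of $p$ is mapped into $M$, and we conclude by analyticity.
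\end{proof}

\subsection{The pseudo-umbilical case}

\begin{proposition}[\cite{FR}]\label{umb}
If $\Sigma^2$ is pseudo-umbilical, then it is integral, $\nu=m=C=0$, and $n\geq3$.
\end{proposition}

\begin{proof}
As $q\equiv0$, we have $t\nu+3iCm=0$ and $\varphi Z=3iC(\bar me+m\bar e)$. The inner products of the last equation with $\varphi e$ and $\varphi\vH$ give
\begin{equation}\label{umb1}
m(1-3C^2)+\eta(Z)t=0,\qquad\eta(Z)\nu=2iC(3|m|^2-h),
\end{equation}
where $\eta(Z)=\bar mt-m\bar t-2iC\nu$.

Suppose that $C\not\equiv0$. Then $m\not\equiv0$ by \eqref{first}, and so $\nu\not\equiv0$. Where $Cm\nu\neq0$, put $g=C/\nu$. Then $t=-3igm$ and $\eta(Z)=-2ig(3|m|^2+\nu^2)$, and \eqref{umb1} becomes
$$
6|m|^2=h-\nu^2,\qquad3g^2(h+2\nu^2)=1.
$$
Hence $dg=-6g^3\nu\,d\nu$, while $\bar D\nu=-\bar m(1+3ihg)$. Applying $\bar D$ to $t=-3igm$, we get
$$
\nu(1+ig)=-3ig\nu(1-ihg)-18ig^3\nu|m|^2(1+3ihg).
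$$
The imaginary part is $g\nu(4+18g^2|m|^2)=0$, a contradiction.

Thus $C\equiv0$ and $t\nu=0$. If $t\not\equiv0$, then $\nu\equiv0$, so $m=-ht$ and $\eta(Z)=0$, which contradicts \eqref{umb1}. Therefore $t\equiv0$, and \eqref{first} gives $\nu=m=0$. The vectors $E_1,E_2,\vH$ then span a subspace as in (b), so $n\geq3$.
\end{proof}

\begin{proposition}\label{corr}
Let $\Sigma^2$ be a simply connected Riemannian surface and $h>0$. The pseudo-umbilical pmc isometric immersions $\Sigma^2\to N^{2n+1}(c)$ with $|\vH|^2=h$, up to automorphisms, correspond bijectively to the totally real minimal isometric immersions $\Sigma^2\to\bar N^{n-1}(c+3+4h)$, up to holomorphic isometries.
\end{proposition}

\begin{proof}
Given $f$, let $\mathcal E=f^*\ker\eta$ and $J=\varphi$. By Proposition \ref{umb}, we have an orthogonal splitting $\mathcal E=\mathcal E'\oplus\mathbb C\vH$ with $T\Sigma^2\subset\mathcal E'$. By \eqref{oneill}, for sections $W$ of $\mathcal E'$,
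\begin{equation}\label{split}
\bar\nabla_X\vH=-hX,\qquad\bar\nabla_XW=\nabla'_XW+\langle X,W\rangle\vH+\langle JX,W\rangle J\vH,
\end{equation}
where $\nabla'$ is the induced connection of $\mathcal E'$.

For any two unitary connections related by \eqref{split}, the first equation in \eqref{cartan} holds for one if and only if it holds for the other. When it holds, differentiating \eqref{split} gives
$$
\bar R(X,Y)\vH=0,\qquad\bar R(X,Y)W=R'(X,Y)W-h\,\mathcal R(X,Y)W.
$$
Also $\mathcal R(X,Y)\vH=0$. So $\bar\nabla$ satisfies \eqref{cartan} with the constant $\kappa$ if and only if $\nabla'$ satisfies it with $\kappa+h$. Theorem \ref{bonnet} then gives a totally real immersion into $\bar N^{n-1}(4\kappa+4h)$. Its second fundamental form is $\sigma-\langle,\rangle\vH$, so it is minimal.

Conversely, a totally real minimal immersion provides $(\mathcal E',\nabla')$. Add a trivial line $\mathbb C\vH$ with $|\vH|^2=h$, define $\bar\nabla$ by \eqref{split}, apply Theorem \ref{bonnet}, and lift with $\theta=0$. By \eqref{oneill}, the lift has mean curvature vector $\vH$ and $\nabla^N_X\vH=-hX$. The two constructions are inverse to each other.
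\end{proof}

\subsection{The non-pseudo-umbilical case}

Let $\mathcal O_p$ be the smallest $\varphi$-invariant subspace of $T_{f(p)}N$ that contains $\xi$, $T_p\Sigma^2$ and the image of $\sigma_p$.

\begin{proposition}\label{nine}
If $\Sigma^2$ is not pseudo-umbilical, then it lies in $N^{2r+1}(c)$, where $2r+1=\max_p\dim\mathcal O_p\leq9$.
\end{proposition}

\begin{proof}
We work on an open set where $q\neq0$ and $\dim\mathcal O$ is maximal. Choose $E_1,E_2$ to be eigenvectors of $A_{\vH}$. Then $q$ is real, and the left-hand side of \eqref{ricci} equals $2iq\,\sigma(E_1,E_2)$. Hence
$$
\sigma(E_1,E_2)\in\Span\{E_1,E_2,\varphi E_1,\varphi E_2,\varphi\vH\}.
$$
As $\sigma(E_2,E_2)=2\vH-\sigma(E_1,E_1)$, it follows that
$$
\mathcal O=\mathbb R\xi+U+\varphi U,\qquad U=\Span\{E_1,E_2,\vH,\sigma(E_1,E_1)\}.
$$
Thus $\dim\mathcal O\leq9$.

It remains to show that $\mathcal O$ is parallel, and we do not distinguish it from its complexification. By \eqref{frame}, the derivatives of $\xi,e,\bar e,\vH$ belong to $\mathcal O$. By \eqref{sasaki}, whenever a section of $\mathcal O$ has its derivatives in $\mathcal O$, so does its image under $\varphi$. By \eqref{codazzi}, $\bar DS$ and $D\bar S$ belong to $\mathcal O$. Applying $D$ to \eqref{ricci}, we now get $\bar q\,DS\in\mathcal O$, so $DS$ and $\bar D\bar S$ belong to $\mathcal O$ as well. Hence $\mathcal O$ is parallel, and Lemma \ref{reduction} applies.
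\end{proof}

\subsection{Extremal examples}

\begin{proposition}\label{ex1}
Let $c\neq1$ and $h>0$. Among pmc surfaces with $|\vH|^2=h$, there are pseudo-umbilical ones in $N^{2n+1}(c)$ that lie in no $N^{2n-1}(c)$, for every $n\geq3$, and non-pseudo-umbilical ones in $N^9(c)$ that lie in no $N^7(c)$.
\end{proposition}

\begin{proof}
Take a totally umbilical hypersurface of mean curvature $\sqrt h$ in $M^n(\kappa)\subset N^{2n+1}(c)$. In it, take an analytic curve contained in no totally geodesic hypersurface of $M^n(\kappa)$. By the Cauchy--Kovalevskaya theorem, an arc of this curve lies on a minimal surface of the umbilical hypersurface (for $n=3$, take the hypersurface itself). This surface is pmc and pseudo-umbilical. It lies in no $N^{2n-1}(c)$, because such a submanifold meets $M^n(\kappa)$ in proper totally geodesic submanifolds.

Next, take a totally umbilical hypersurface of $M^4(\kappa)\subset N^9(c)$ with mean curvature $\beta\in(0,\sqrt h)$. In it, take a non-umbilical surface of constant mean curvature $\sqrt{h-\beta^2}$, for instance a rotational one. This surface is pmc and not pseudo-umbilical. At a non-umbilical point, its tangent plane and the image of $\sigma$ span $TM^4(\kappa)$, so $\dim\mathcal O=9$.
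\end{proof}

The last surfaces still lie in a totally geodesic submanifold of dimension $4$. The following ones admit no reduction of any kind.

\begin{proposition}\label{ex2}
If $c\neq1$, $h>0$ and $\kappa+h>0$, then there is a pmc isometric immersion $\mathbb R^2\to N^9(c)$, with $|\vH|^2=h$, which is anti-invariant, is not pseudo-umbilical, and lies in no proper totally geodesic submanifold.
\end{proposition}

\begin{proof}
Fix $\varepsilon$ with $0<\varepsilon^2<h(h+\kappa)$. For a real parameter $\tau$, put
$$
\lambda_1=h+\varepsilon,\qquad\lambda_2=h-\varepsilon,\qquad\gamma=\frac{\tau(\kappa\lambda_1-\lambda_2)}{\lambda_1-\lambda_2},
$$
and consider the matrix
$$
\begin{pmatrix}
1-\tau^2&-\lambda_1\tau&\gamma\\
-\lambda_1\tau&h&\lambda_2\\
\gamma&\lambda_2&2\lambda_2+2\tau\gamma-\gamma^2+\kappa(1-\tau^2)
\end{pmatrix}.
$$
For $\tau=0$ its leading principal minors are $1$, $h$ and $h(h+\kappa)-\varepsilon^2$. We may therefore fix a small $\tau\neq0$ for which it is the Gram matrix of three independent vectors $u_1,H,B$ of $\mathcal V=\mathbb R^4$. Let $u_2\in\mathcal V$ be a unit vector orthogonal to them, and define endomorphisms of $\mathcal V$ by
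\begin{gather*}
T_1u_1=2H-B+2\tau u_1,\qquad T_1H=\tau H+\lambda_1u_1,\qquad T_1B=\gamma B-\kappa u_1,\\
T_1u_2=\gamma u_2,\qquad T_2v=\langle B,v\rangle u_2+\langle u_2,v\rangle B.
\end{gather*}
Both are symmetric. For $T_1$, the conditions on the pairs $(u_1,H)$, $(u_1,B)$ and $(H,B)$ are, respectively, $\lambda_1+\lambda_2=2h$, the value of $|B|^2$, and the definition of $\gamma$. Moreover,
$$
T_1u_2=T_2u_1,\qquad[T_1,T_2]v=\kappa(\langle u_1,v\rangle u_2-\langle u_2,v\rangle u_1).
$$

On $\mathcal E=\mathbb R^2\times(\mathcal V\oplus J\mathcal V)$, let $\bar\nabla_{\partial_j}=\partial_j+JT_j$ and $F\partial_j=-Ju_j$, with $T_j$ extended complex linearly. The last two identities are precisely \eqref{cartan}. Apply Theorem \ref{bonnet} and lift with $\theta=\tau\,dx_1$. With $\tau_1=\tau$ and $\tau_2=0$, the vectors $E_j=df(\partial_j)=-\varphi u_j+\tau_j\xi$ are orthonormal, and the surface is anti-invariant. By \eqref{oneill}, for constant $v\in\mathcal V$,
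\begin{equation}\label{exder}
\nabla^N_{E_j}v=\varphi(T_j-\tau_j)v+\langle u_j,v\rangle\xi,\qquad\nabla^N_{E_j}\varphi v=-(T_j-\tau_j)v.
\end{equation}
Therefore
$$
\sigma(E_1,E_1)=2H-B,\qquad\sigma(E_1,E_2)=(\gamma-\tau)u_2,\qquad\sigma(E_2,E_2)=B.
$$
So $\vH=H$, and \eqref{exder} gives $\nabla^N_{E_j}\vH=-\lambda_jE_j$. The surface is pmc and not pseudo-umbilical.

Let $M$ be a totally geodesic submanifold containing it. Along the surface, $TM$ is parallel and invariant under $R^N$. Since $R^N(E_1,E_2)E_2=\kappa E_1-k\tau\xi$, it contains $\xi$. Hence it contains $\varphi u_j=\tau_j\xi-E_j$ and $u_j=-\nabla^N_{E_j}\xi$, as well as $H$ and $B$. By \eqref{exder} for $\nabla^N_{E_1}u_1$ and $\nabla^N_{E_2}u_2$, it also contains $\varphi H$ and $\varphi B$. Thus $\dim M=9$.
\end{proof}

Propositions \ref{umb}--\ref{ex2} together give our main result.

\begin{theorem}\label{thm:red}
Let $\Sigma^2$ be a non-minimal pmc surface in $N^{2n+1}(c)$, $c\neq1$. Then either
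\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical and integral, $n\geq3$, and its universal cover comes from a totally real minimal surface in $\bar N^{n-1}(c+3+4|\vH|^2)$, as in Proposition \ref{corr}; or
\item $\Sigma^2$ is not pseudo-umbilical and lies in $N^{2r+1}(c)$ with $r\leq4$.
\end{enumerate}
For every $c\neq1$ and every value of $|\vH|>0$, no reduction of $n$ is possible in $(1)$, and $r\le 4$ cannot be replaced by $r\le 3$ in $(2)$. If $c+3+4|\vH|^2>0$, there are complete surfaces of type $(2)$ which lie in no proper totally geodesic submanifold of $N^9(c)$.
\end{theorem}

\begin{remark}
In a complex space form $\bar N^n(4k)$, $k\neq0$, equations \eqref{codazzi} and \eqref{ricci} hold with $J$ in place of $\varphi$ and $t=0$. The proof of Proposition \ref{nine} then shows that a non-pseudo-umbilical pmc surface lies in $\bar N^4(4k)$, instead of the $\bar N^5(4k)$ of \cite{F,FT}. The second family in Proposition \ref{ex1}, placed in a totally real $M^4(k)$, shows that this is optimal too.
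\end{remark}

\section{The classification of anti-invariant pmc surfaces}\label{s4}

In this section $C\equiv0$. We put $a=t-m$, $s=\langle\varphi S,e\rangle$, $|S|^2=\langle S,\bar S\rangle$ and $\rho=\eta(Z)=a\bar t-\bar at$.

\subsection{The equations in a conformal parameter}

Write the metric as $2\Lambda|dz|^2$, take $e=\Lambda^{-1/2}\partial_z$, and define $T,\alpha,G,Y,W$ by
$$
t=\frac{T}{\Lambda^{1/2}},\qquad a=\frac{\alpha}{\Lambda^{1/2}},\qquad q=\frac G\Lambda,\qquad s=\frac{Y}{\Lambda^{3/2}},\qquad\langle S,S\rangle=\frac W{\Lambda^2}.
$$
These are the coefficients of differentials of degrees $1,1,2,3,4$. If $u=\Lambda^{-j/2}U$ is any of the five quantities, then $\bar Du=\Lambda^{-(j+1)/2}U_{\bar z}$. Also $Dt=\delta T/\Lambda$ and $Da=\delta\alpha/\Lambda$, where $\delta U=U_z-U\Lambda_z/\Lambda$. Finally, let $Q=G-kT^2/2$. Up to constant factors, $Q\,dz^2$ and $\alpha^2dz^2$ are the two differentials of \cite{FR}.

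\begin{lemma}
The functions $\alpha$ and $Q$ are holomorphic, and
\begin{gather}
T_{\bar z}=\Lambda\nu,\qquad\nu_z=\alpha-(1+h)T-G\bar T/\Lambda,\label{A}\\
Y_{\bar z}=-\Lambda\,\delta\alpha,\qquad W_{\bar z}=2k\Lambda T\,\delta T,\label{B}\\
G\,\overline{\delta T}=\bar G\,\delta T,\qquad\rho\,\delta T=0,\qquad G\,\overline{\delta\alpha}-\bar G\,\delta\alpha=-k\Lambda^2\nu\rho,\label{C}\\
\bar GY=\Lambda G\bar\alpha-k\Lambda^2(T-\alpha+\rho T),\label{D}\\
\bar GW=\Lambda^2G|S|^2+k\Lambda\{(\bar T-\bar\alpha)Y-\Lambda(T-\alpha)\alpha\},\label{E}\\
\Lambda|S|^2=(\kappa+h)\Lambda-2k|T|^2+(\log\Lambda)_{z\bar z}.\label{F}
\end{gather}
\end{lemma}

\begin{proof}
Holomorphicity and \eqref{A} follow from \eqref{first} and \eqref{codazzi}. By \eqref{second},
\begin{equation}\label{Scomp}
\eta(S)=Dt,\qquad\langle\varphi S,\vH\rangle=Dt-Da,\qquad\langle\varphi S,\bar e\rangle=a.
\end{equation}
By \eqref{codazzi}, $\bar DS-kt\xi$ is tangent, so $\varphi\bar DS$ is normal. The tangent part of $\bar D(\varphi S)$ is then $-(Dt)\bar e$. It follows that
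$$
\bar Ds=-Da,\qquad\bar D\langle S,S\rangle=2kt\,Dt,\qquad\langle\varphi S,\bar S\rangle=\bar Da=0.
$$
The first two identities are \eqref{B}.

Equation \eqref{ricci} now reads $q\bar S-\bar qS=k\varphi(\bar me-m\bar e)$. Its inner products with $\xi$, $\varphi S$ and $\varphi\vH$ give
$$
q\,\overline{Dt}=\bar q\,Dt,\qquad\rho\,Dt=0,\qquad q\,\overline{Da}-\bar q\,Da=-k\nu\rho,
$$
and those with $\varphi e$ and $S$ give
$$
\bar qs=q\bar a-k(m+\rho t),\qquad\bar q\langle S,S\rangle=q|S|^2+k(\bar ms-ma).
$$
These are \eqref{C}--\eqref{E}. Lastly, \eqref{F} is the Gauss equation $K=\kappa+h-2k|t|^2-|S|^2$, where $K=-(\log\Lambda)_{z\bar z}/\Lambda$.
\end{proof}

\subsection{Integral surfaces}

\begin{proposition}\label{integral}
If $\Sigma^2$ is integral and not pseudo-umbilical, then it lies in $M^r(\kappa)$ with $r\in\{3,4\}$.
\end{proposition}

\begin{proof}
By \eqref{first}, $\nu=m=0$. Where $q\neq0$, the normal vector field $\Psi=S/q$ is real by \eqref{ricci}, and hence parallel in the normal bundle by \eqref{codazzi}. So $\mathcal L=\Span\{E_1,E_2,\vH,\Psi\}$ is $\nabla^N$-parallel. By \eqref{Scomp}, it is orthogonal to $\xi$ and to $\varphi\mathcal L$, and Lemma \ref{reduction} applies.
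\end{proof}

\subsection{Non-integral surfaces}

From now on $t\not\equiv0$. Then $q\not\equiv0$ by Proposition \ref{umb}, and we work where $TG\neq0$. Our aim is to prove that $t$, $m$ and $q$ are parallel. We first exclude a symmetric situation, to which the other cases will be reduced. A prime denotes the derivative with respect to $z+\bar z$.

\begin{lemma}\label{sym}
There is no conformal parameter in which $T$ and $\Lambda$ are real functions of $z+\bar z$, $\alpha$ and $Q$ are real constants, and $\nu\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose there is one. Then $\rho=0$, and we may assume that $T'=\Lambda\nu\neq0$. By \eqref{D}, $Y$ is a real function of $z+\bar z$, and by \eqref{B}, $b=\alpha\Lambda-Y$ is constant. Equation \eqref{D} becomes
\begin{equation}\label{alg}
b\,(Q+kT^2/2)=k\Lambda^2(T-\alpha),
\end{equation}
and $b\neq0$ because $T$ is not constant. Then \eqref{E} gives $W=\Lambda^2|S|^2-b^2/\Lambda$. Taking $T$ as the variable, we obtain from \eqref{A}, \eqref{F} and \eqref{B}
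\begin{gather}
\frac{d(\nu^2)}{dT}=\frac2\Lambda\Big\{\alpha-(1+h)T-\frac{T(Q+kT^2/2)}{\Lambda}\Big\},\label{nu2}\\
W=(\kappa+h)\Lambda^2-2k\Lambda T^2+\Lambda(\log\Lambda)''-\frac{b^2}\Lambda,\label{W1}\\
\frac{dW}{dT}=2kT\Big(\Lambda-T\frac{d\Lambda}{dT}\Big).\label{W2}
\end{gather}
Here $(T')^2=\Lambda^2\nu^2$ and
$$
(\log\Lambda)''=(T')^2\,\frac{d^2\log\Lambda}{dT^2}+\frac12\,\frac{d(T')^2}{dT}\,\frac{d\log\Lambda}{dT}.
$$

By \eqref{alg} and \eqref{nu2}, $\Lambda$ is an algebraic function of $T$, and $\nu^2$ is a primitive of an algebraic function. We may therefore continue all these identities analytically along a path to $\infty$ in the complex $T$-plane. There, each function is a convergent Laurent series in $T^{-1/2}$ plus $\log T$ times another such series, and may be differentiated term by term. With $\lambda^2=b/2$, the leading terms are
$$
\Lambda\sim\lambda T^{1/2},\qquad\nu^2\sim-\frac{kT^3}{3\lambda^2},\qquad(T')^2\sim-\frac{kT^4}3,\qquad(\log\Lambda)''\sim-\frac{kT^2}6.
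$$
Thus \eqref{W1} gives $W\sim-\frac{13}6k\lambda T^{5/2}$, so that $dW/dT\sim-\frac{65}{12}k\lambda T^{3/2}$. But \eqref{W2} gives $dW/dT\sim k\lambda T^{3/2}$. Since $k\lambda\neq0$, this is a contradiction.
\end{proof}

\begin{lemma}\label{Dt}
We have $Dt\equiv0$.
\end{lemma}

\begin{proof}
Suppose not. Then $\rho\equiv0$ by \eqref{C}. Also $\nu\not\equiv0$, since otherwise applying $\bar D$ to $0=D\nu=a-(1+h)t-q\bar t$ would give $q\,\overline{Dt}=0$. We work where $\nu\neq0$. By \eqref{C}, both $\delta T/G$ and $\delta\alpha/G$ are real.

\textbf{Case I: $\alpha\not\equiv0$.} Choose $z$ so that $\alpha=1$. Since $\rho=0$, $T$ is real, and since $T_{\bar z}=\Lambda\nu$ is real, $T$ depends only on $z+\bar z$. Now $\delta T-T\delta\alpha=\Lambda\nu$ is a non-zero real number and a real multiple of $G$, so $G$ is real. Hence the holomorphic function $Q$ is a real constant. Moreover $\delta\alpha=-\Lambda_z/\Lambda$ is real, so $\Lambda$ depends only on $z+\bar z$. This contradicts Lemma \ref{sym}.

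\textbf{Case II: $\alpha\equiv0$.} By \eqref{B} and \eqref{D}, $Y$ is holomorphic and $\bar GY=-k\Lambda^2T\neq0$. Choose $z$ so that $Y=-k$. Then $G=\Lambda^2\bar T$, and the conjugate of $G_{\bar z}=k\Lambda\nu T$ reads
$$
T_z+2T\Lambda_z/\Lambda=k\nu\bar T/\Lambda.
$$
As $T_z-T\Lambda_z/\Lambda$ is also a real multiple of $\bar T$, there is a real function $\chi$ such that
$$
(\log\Lambda)_z=\chi\bar T^2,\qquad T_z=\beta\bar T,\qquad\beta=k\nu/\Lambda-2\chi|T|^2.
$$
By \eqref{A}, $\nu_z=-(1+h)T-\Lambda\bar T^2$. Since $f^*\eta=T\,dz+\bar T\,d\bar z$ is closed, so is
$$
\omega=\Lambda\bar T^2dz+\Lambda T^2d\bar z=-d\nu-(1+h)f^*\eta.
$$
From $d\Lambda=\chi\omega$ we get $d\chi\wedge\omega=0$, that is, $\chi_z=\chi_1\bar T^2$ with $\chi_1$ real. We can now compute
\begin{align*}
(T_z)_{\bar z}={}&-\Big(\frac{k(1+h)}\Lambda+2\chi\Lambda\nu\Big)\bar T^2\\
&+\Big\{\beta^2-|T|^2\Big(k+\frac{k\nu\chi}\Lambda+2\chi_1|T|^2+2\chi\beta\Big)\Big\}T,\\
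(T_{\bar z})_z={}&(\chi\Lambda\nu-\Lambda^2)\bar T^2-(1+h)\Lambda T.
\end{align*}

Assume that $T$ and $\bar T^2$ are linearly independent over $\mathbb R$ on an open set, that is, $f^*\eta\wedge\omega\neq0$ there. The coefficients of $\bar T^2$ give
$$
3\chi\Lambda\nu=\Lambda^2-k(1+h)/\Lambda.
$$
Where $\chi\neq0$, this implies $d\nu\wedge\omega=0$, which is false. So $\chi\equiv0$ and $\Lambda$ is constant. The coefficients of $T$ then give
$$
k^2\nu^2/\Lambda^2-k|T|^2=-(1+h)\Lambda.
$$
In the $z$-derivative of this identity the coefficient of $\bar T^2$ is $-3k^2\nu/\Lambda\neq0$, a contradiction.

Therefore $T^3$ is real. After multiplying $z$ by a cube root of unity, which preserves $Y=-k$, we may assume that $T$ is real. As in Case I, $T$ depends only on $z+\bar z$. Since $G=\Lambda^2T$ is real, $Q$ is a real constant, and $\Lambda^2=(Q+kT^2/2)/T$ depends only on $z+\bar z$. This again contradicts Lemma \ref{sym}.
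\end{proof}

\begin{proposition}\label{parallel}
The surface is flat, $\nu=0$, and $t$, $m$, $q$ are constant in a parallel frame.
\end{proposition}

\begin{proof}
By Lemma \ref{Dt}, the vector field $(\bar T/\Lambda)\partial_z$ is holomorphic, so we can choose $z$ with $T=\Lambda$. Since $\nu=\Lambda_{\bar z}/\Lambda$ is real, $\Lambda$ depends only on $z+\bar z$. By \eqref{A}, the holomorphic function $\alpha-Q$ is real, and hence is a constant $b_0$. With $R=k\Lambda^2/2-b_0$, we have
\begin{equation}\label{ode}
G=\alpha+R,\qquad\rho=\alpha-\bar\alpha,\qquad\nu=\Lambda'/\Lambda,\qquad\nu'=-(1+h)\Lambda-R.
\end{equation}

By \eqref{B}, $W$ is holomorphic, and by \eqref{F} and \eqref{ode}, $\Lambda|S|^2$ is a polynomial in $\Lambda$. Thus \eqref{D} and \eqref{E} take the form
$$
\bar\alpha\,(Y+p_1)=-RY+p_2,\qquad\bar\alpha\,(k\Lambda Y+W)=k\Lambda^2Y+p_3,
$$
where the $p_j$ denote polynomials in $\Lambda$ whose coefficients are holomorphic in $z$. Eliminating $\bar\alpha$, we obtain
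\begin{equation}\label{quad}
k\Lambda(\Lambda+R)Y^2+p_4Y+p_5=0.
\end{equation}

Suppose that $\Lambda$ is not constant, and work where $\nu\neq0$. Integrating \eqref{ode} gives
$$
\nu^2=2b_0\log\Lambda-2(1+h)\Lambda-k\Lambda^2/2+b_1
$$
for a constant $b_1$. All functions are real analytic, so we may treat $z$ and $\bar z$ as independent complex variables. Fix $z$ and use $\Lambda$ as a variable in place of $\bar z$. By \eqref{quad}, $Y$ is an algebraic function of $\Lambda$, and by \eqref{B},
$$
\frac{dY}{d\Lambda}=\alpha-\frac{\alpha_z}\nu.
$$
If $\alpha_z\neq0$, then $d\Lambda/\nu$ is the differential of an algebraic function. In particular $\nu$ is algebraic, so $b_0=0$. But then, as $k\neq0$, the form $d\Lambda/\nu$ has a non-zero residue at infinity, which is impossible.

Hence $\alpha$ is constant and $\delta\alpha=-\nu\alpha$. The last equation in \eqref{C} becomes $\nu(R+k\Lambda^2)(\alpha-\bar\alpha)=0$. So $\alpha$ and $Q=\alpha-b_0$ are real constants, which contradicts Lemma \ref{sym}.

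Therefore $\Lambda$ is constant and $\nu=0$. By \eqref{ode}, $\Lambda+R=-h\Lambda\neq0$, so \eqref{quad} is a quadratic equation with holomorphic coefficients, and $Y$ is holomorphic. By \eqref{B}, $\alpha$ is constant, and so is $G$.
\end{proof}

\begin{theorem}\label{thm:anti}
Let $\Sigma^2$ be an anti-invariant non-minimal pmc surface in $N^{2n+1}(c)$, $c\neq1$. Then exactly one of the following holds:
\begin{enumerate}
\item $\Sigma^2$ is integral and pseudo-umbilical;
\item $\Sigma^2$ is not pseudo-umbilical, and has constant mean curvature in a $3$-dimensional totally umbilical submanifold of a totally geodesic integral space form $M^r((c+3)/4)$, $r\in\{3,4\}$;
\item $\Sigma^2$ is not integral, is flat, and is an open part of an orbit of an abelian group of automorphisms. It is determined, up to an automorphism, by the two eigenvalues of $A_{\vH}$ and the values of $\eta$ on the unit eigenvectors, which are all constant.
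\end{enumerate}
\end{theorem}

\begin{proof}
If $\Sigma^2$ is integral, then (1) or (2) holds, by Proposition \ref{integral} and the theorem of Chen and Yau quoted in the Introduction.

Otherwise, use Proposition \ref{parallel} and a parallel frame, in which $m=-ht-q\bar t$. Let $\mathcal F$ be the family formed by $\xi,e,\bar e,\vH,S,\bar S$ and their images under $\varphi$. By \eqref{Scomp}, \eqref{D}--\eqref{F} and $\langle\varphi S,\bar S\rangle=0$, all inner products between members of $\mathcal F$ are constants determined by $(h,t,q)$. By \eqref{sasaki}, \eqref{frame}, \eqref{codazzi} and the derivative of \eqref{ricci}, their derivatives are linear combinations of members of $\mathcal F$, with coefficients determined by $(h,t,q)$.

Given two such surfaces with the same constants, there is thus an automorphism matching their families $\mathcal F$ at one point. Along corresponding straight lines, the immersions and the families solve the same ordinary differential equation, so the automorphism matches the two immersions. This proves the uniqueness statement.

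We apply it to $f$ and its translates, inside the space $N^{2r+1}(c)$ of Proposition \ref{nine}, whose tangent spaces are spanned by $\mathcal F$. For each small $v\in\mathbb R^2$ there is a unique automorphism $g_v$ of this space with $g_v\circ f=f(\cdot+v)$. Hence $g_{v+w}=g_vg_w$, and $\Sigma^2$ is an open part of an orbit of the abelian group they generate. This group acts on $N^{2n+1}(c)$ through the standard inclusion of automorphism groups.
\end{proof}

The surfaces of Proposition \ref{ex2} are of type (3). So are the pmc Hopf cylinders discussed in \cite{FR}.

\begin{corollary}\label{cor:spheres}
The anti-invariant pmc $2$-spheres in $N^{2n+1}(c)$, $c\neq1$, with a given $|\vH|>0$, correspond bijectively, up to congruence, to the totally real minimal $2$-spheres in $\bar N^{n-1}(c+3+4|\vH|^2)$. They exist if and only if $n\geq3$ and $c+3+4|\vH|^2>0$.
\end{corollary}

\begin{proof}
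A sphere is not flat, so it is integral by Theorem \ref{thm:anti}. Then $G\,dz^2$ is holomorphic and vanishes, and Proposition \ref{corr} applies. There are no compact minimal surfaces in $\mathbb C^{n-1}$ or $\mathbb CH^{n-1}$. For $n\geq3$, the double cover of $\mathbb RP^2\subset\mathbb CP^{n-1}$ is a totally real minimal sphere.
\end{proof}

\begin{remark}
The non-existence theorem of \cite{FR}, for complete non-pseudo-umbilical anti-invariant pmc surfaces with $K\geq0$, is proved there under the standing assumption $Q=\alpha=0$. The surfaces of type (3) show that this assumption is needed. On the other hand, completeness and $K\geq0$ can be dropped. Indeed, a non-pseudo-umbilical surface with $Q=\alpha=0$ would be of type (3), and \eqref{A} would give $k|t|^2=-2(1+h)$. Then $k<0$ and $|q|=1+h$. Since $2|t|^2\leq1$, we would get $|S|^2=1+h+k(1-2|t|^2)\leq1+h$, contradicting $|q|^2\leq h|S|^2$.
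\end{remark}

\end{document}
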